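\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem*{thma}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\cM{\overline{\mathcal M}}
\def\cS{\overline{\mathcal S}}
\def\Z{\mathcal Z}
\def\B{\mathcal B}
\def\D{\mathcal D}
\def\F{\mathcal F}
\def\OO{\mathcal O}
\def\V{\mathbf V}
\def\PP{\mathbb P}
\def\e{\mathbf e}
\def\bt{\mathbf t}
\def\cc{\mathsf c}
\def\ctop{c_{\mathrm{top}}}
\def\red{\mathrm{red}}
\def\eps{\varepsilon}
\def\Thn{\Theta_{\mathrm{null}}}

\begin{document}

\title{\LARGE\bf Multiple zeros of spinors and moduli of spin curves.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the class of the closure of the locus of spin curves carrying a spinor with zeros of any prescribed multiplicities, in the rational Chow ring of the moduli space of stable spin curves. The answer is a closed formula, valid in every genus, codimension and parity. Its two simplest cases give the Farkas formula for the theta-null and the Farkas--Verra formula for odd spinors with a double zero. The proof also applies to $r$-spin curves, where it compares Witten's class with a top Chern class on the compactified moduli space, as proposed by Polishchuk.
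\end{abstract}

\section{The moduli space of spin curves.}

Let $\cM_{g,n}$ be the stack of stable complex curves of genus $g$ with $n$ marked points, and let $\delta_0,\dots,\delta_{[g/2]}$ be the boundary classes of $\cM_g$. All Chow groups have rational coefficients. A spin structure on a smooth curve $C$ is a square root $\eta$ of $\omega_C$. Its sections are called {\it spinors}, and its parity is that of $h^0(\eta)$.

{\bf Cornalba compactification.} Smooth pointed spin curves form a stack $\mathcal S_{g,n}$ with a compactification $\chi:\cS_{g,n}=\cS^+_{g,n}\sqcup\cS^-_{g,n}\to\cM_{g,n}$, see~\cite{Cor}. We use the model of~\cite{Jar,AJ}, in which the exceptional components are contracted and $\eta$ is a torsion-free sheaf on the universal stable curve $\pi:C\to\cS_{g,n}$. We call a node {\it exceptional} if $\eta$ is not locally free there.

Write $\chi^*\delta_0=\alpha_0+2\beta_0$, where $\beta_0$ corresponds to exceptional nodes. On $\cS^-_g$ write $\chi^*\delta_j=\alpha_j+\beta_j$, where the side of genus $j$ is odd for $\alpha_j$ and even for $\beta_j$. (For $j=g/2$ there is only one divisor, and we put $\beta_{g/2}=0$.) On $\cS^+_g$ let $\beta_j^+$ be the part of $\chi^*\delta_j$ where both sides are odd.

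{\bf Spinors with multiple zeros.} For $g\geq3$ let $\Z_g\subset\cS^-_g$ be the closure of the locus where $\eta=\OO_C(2x_1+x_2+\dots+x_{g-2})$, and let $\Thn\subset\cS^+_g$ be the closure of the locus where $h^0(\eta)>0$. Farkas and Verra~\cite{FV} and Farkas~\cite{Far} proved, respectively, that
\begin{align}
[\Z_g]&=(g+8)\lambda-\frac{g+2}4\alpha_0-2\beta_0-\sum_{j=1}^{[g/2]}\bigl(2(g-j)\alpha_j+2j\beta_j\bigr),\label{FV}\\
[\Thn]&=\frac14\lambda-\frac1{16}\alpha_0-\frac12\sum_{j=1}^{[g/2]}\beta_j^+.\label{Fnull}
\end{align}
Basok~\cite{Bas} derived both formulas analytically, the first one from the Bergman tau function.

For a vector $m=(m_1,\dots,m_n)$ of non-negative integers with $|m|=\sum m_i\geq1$ consider the reduced substack
$$
\Z(m)=Cl\bigl\{(C,p_1,\dots,p_n,\eta)\in\mathcal S_{g,n}\ :\ h^0\bigl(\eta(-\textstyle\sum m_ip_i)\bigr)>0\bigr\}\subset\cS_{g,n}.
$$
The even part of $\Z(1)$ is the preimage of $\Thn$, and the odd part of $\Z(2)$ pushes forward to $\Z_g$. Our aim is to extend~\eqref{FV} and~\eqref{Fnull} to all $m$. We show that $\Z(m)$ has pure codimension $|m|$ and that
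$$
2[\Z(m)]=c_{|m|}\bigl(-R\pi_*\eta(-\textstyle\sum m_ip_i)\bigr)-(-1)^{h^0(\eta)}\displaystyle\prod_i\frac{(2m_i-1)!!}{2^{m_i}}\psi_i^{m_i}+\text{boundary terms}.
$$
The main result, formula~\eqref{main}, gives all the boundary terms explicitly. Forgetting the marked points, we obtain the class in $\cS_g$ attached to any pattern of multiple zeros.

Classes of strata of differentials on $\cM_{g,n}$ can be computed by the recursions of Sauvaget~\cite{Sau} and Farkas--Pandharipande~\cite{FP}. An expression for them through Witten's class was conjectured in~\cite{PPZ}. Wong~\cite{Won} and Holmes--Politopoulos--Sauvaget~\cite{HPS} gave algorithms for the even and odd parts. These results concern push-forwards under $\chi$, which do not determine a class on the spin moduli space: already in~\eqref{FV} the push-forward does not separate $\alpha_0$ from $\beta_0$.

Our proof uses the cosections of Kiem--Li~\cite{KL} and Chang--Li--Li~\cite{CLL}, and twists by piecewise linear functions as in~\cite{MW}. The idea of localizing a reduced class on a logarithmic compactification of the space of spinors is due to Chen, Janda, Ruan and Sauvaget~\cite{CJRS}. A resulting relation between Witten's class, Chiodo's classes and loci of effective spin structures is announced in~\cite{CJR}. We use a compactification on which the curve stays stable, and this leads to a relation that can be solved explicitly. Graph sums of Chern classes also appear in the wall-crossing formula of Abreu--Pagani~\cite{AP}.

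Section~\ref{roots} introduces the classes entering the formula. In Section~\ref{degen} we construct spaces of limits of spinors on degenerating curves. Section~\ref{formula} contains the proof of the formula and the derivation of~\eqref{FV} and~\eqref{Fnull} from it. In Section~\ref{witten} we turn to $r$-spin curves.

\section{Roots of the canonical bundle and their sections.}\label{roots}

Fix an integer $r\geq2$. Spin curves need only $r=2$; the general case is used in Section~\ref{witten}.

{\bf Families of roots.} Give the marked points {\it weights} $w_i\in\frac1r\mathbb Z$. A {\it root} on a smooth pointed curve is a line bundle $N$ with an isomorphism $N^{\otimes r}\simeq\omega_C(\sum(1-rw_i)p_i)$. Near $p_i$ it is generated by $x^{w_i}\e$, where $x$ is a local coordinate and $\e=(dx/x)^{1/r}$. For $r=2$ the bundle $\eta(-\sum m_ip_i)$ is a root with weights $m_i+\frac12$.

The moduli stack of roots has a smooth compactification, proper and quasi-finite over $\cM_{g,n}$, on which $N$ extends to a flat family of torsion-free sheaves~\cite{Jar,AJ}. Its local structure is as follows. The two branches of a node $e$ have opposite {\it types} in $\frac1r\mathbb Z/\mathbb Z$; let $n_e$ be their order in this group. The curve is given near $e$ by
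$$
xy=q_e,\qquad q_e=u_e^{n_e},
$$
and the $u_e$ are part of a coordinate system on the base. If $a\in(0,1]$ represents the type of the branch with coordinate $x$, then $N$ is generated by $x^a\e$ and $y^{1-a}\e$, where $x^{1/n_e}y^{1/n_e}=u_e$. For $r=2$ the type is $\frac12$ at exceptional nodes and $0$ at the others.

A {\it family of roots} $(\pi:C\to S,N)$ is the pullback of the universal family under a smooth map from a pure-dimensional Deligne--Mumford stack $S$ of finite type. We allow disconnected curves. Identities in $A^*(S)$ can be checked on a finite \'etale cover, so the marked points need not be numbered. Put
$$
\rho(N)=h^1(N)-h^0(N),\qquad \cc_i(N)=c_i(-R\pi_*N),\qquad \cc(N;t)=\sum_{i\geq0}\cc_i(N)\,t^{\rho(N)-i},
$$
with $\cc_i=0$ for $i<0$. The sheaf $N(-p_i)$ is a root of weight $w_i+1$ at $p_i$. Since $c_1(N|_{p_i})=w_i\psi_i$, we have
\begin{equation}\label{shift}
\cc(N(-p_i);t)=(t+w_i\psi_i)\,\cc(N;t).
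\end{equation}

{\bf Level structures.} A {\it level structure of depth $k\geq0$} on a fibre consists of:

1) an ordered decomposition $C=C_0\cup\dots\cup C_k$ into non-empty, possibly disconnected subcurves without common components;

2) for each node $e\in C_i\cap C_j$ with $i<j$, a number $w_e>0$ congruent modulo $\mathbb Z$ to the type of the branch on $C_i$.

\noindent Fibres with a level structure form a smooth stack. Denote its connected components by $S_\Gamma$, and the set of nodes in 2) by $I(\Gamma)$. The map $\iota_\Gamma:S_\Gamma\to S$ is finite, and locally it is the inclusion of $\{u_e=0,\ e\in I(\Gamma)\}$. Put
$$
w(\Gamma)=\prod_{e\in I(\Gamma)}w_e,\qquad \langle\gamma\rangle_\Gamma=\Bigl(\prod_{e\in I(\Gamma)}n_e\Bigr)\,\iota_{\Gamma*}\gamma.
$$
Thus the bracket counts a stratum with the multiplicity given by the equations $q_e=0$. We use the same bracket for other boundary strata.

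Mark on $C_j$ the points $p_i$ lying on it and its intersections with the other levels. Give a node $e$ the weight $w_e$ on the level with the smaller index and $-w_e$ on the other. The restriction of $N$ to the complement of these nodes extends to a root $N_j$ on $C_j$ with these weights. This is a family of roots over $S_\Gamma$.

The classes $\cc_i$ are given by Chiodo's formula~\cite{Chi}. For $r=2$ one has $\rho(N)=\sum(w_i-\frac12)$, and for $d\geq1$
\begin{equation}\label{chiodo}
(d+1)!\,\mathrm{ch}_d(R\pi_*N)=B_{d+1}(\tfrac12)\kappa_d-\sum_iB_{d+1}(w_i)\psi_i^d+\frac12\Bigl\langle B_{d+1}(a)\sum_{i+j=d-1}(\psi')^i(-\psi'')^j\Bigr\rangle.
\end{equation}
Here $B_{d+1}$ is the Bernoulli polynomial, the bracket is taken over nodes with a chosen branch, and $a\in\{0,\frac12\}$ is the type.

{\bf The reduced class.} Let $\pi:C\to\B$ be a family of stable pointed curves over a pure-dimensional algebraic stack of finite type with affine stabilizers. Let $F$ be a flat family of rank one torsion-free sheaves on $C$, with a map $\phi:\mathrm{Sym}^rF\to\omega_\pi\otimes\pi^*M$, where $M$ is a line bundle on $\B$. Denote by $\V(F)$ the stack of pairs $(b,s)$ with $s\in H^0(C_b,F_b)$. The torus $T=\mathbb C^*$ scales $s$. We write $\bt$ for its standard character and $t=c_1(\bt)$.

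Take a sufficiently $\pi$-ample line bundle $H$ and put $U=H\otimes\pi^*(\pi_*H)^\vee$. Tensoring $F$ with $U\to U/\OO$ and pushing forward represents $R\pi_*F$ by a map of vector bundles $E^0\to E^1$. Then $\V(F)$ is the zero locus of a section $\sigma$ of $E^1\otimes\bt$ on the total space of $E^0$.

Let $\V(F)^\circ$ be the open set where the homomorphism $\phi(s^{r-1}\,\cdot\,):F_b\to\omega_{C_b}$ is non-zero. Together with the trace, this homomorphism induces a map
$$
E^1\otimes\bt\longrightarrow R^1\pi_*F\otimes\bt\longrightarrow M\otimes\bt^r,
$$
the {\it cosection}. It is surjective on $\V(F)^\circ$ by Serre duality. Let $K$ be its kernel.

\begin{lemma}\label{cone}
The normal cone of $\V(F)^\circ$ in $E^0$ lies in $K$.
\end{lemma}
\begin{proof}
The statement is local and does not depend on the resolution. So we may take $E^0=\pi_*F(D)$ and $E^1=\pi_*(F(D)|_D)$ for an ample relative divisor $D$ in the smooth locus. Near $D$ write $s\in E^0$ as $s_++s_-$, where $s_+$ is regular and $s_-$ depends linearly on the principal part $\sigma(s)$. The residue theorem gives
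$$
0=\mathrm{Res}_D\,\phi(s^r)\equiv r\,\mathrm{Res}_D\,\phi(s_+^{r-1}s_-)
$$
modulo the square of the ideal of $\V(F)$. This says that the cosection vanishes on the normal cone.
\end{proof}

Intersecting the normal cone with the zero section of $K$ defines the {\it reduced class} $[\V(F)^\circ]^\red$, which is $T$-equivariant. It is the virtual pullback of $[\B]$ with respect to the vector bundle stack $[K/E^0]$, so it is independent of the resolution. Virtual pullback commutes with flat pullback, finite push-forward, Gysin maps and Chern classes~\cite{Man}. Hence a relation between cycles on $\B$ gives the same relation between the reduced classes over them.

\begin{lemma}\label{rules}
1) Let $F'\subset F$ have a quotient $Q$ that is finite and flat over $\B$. On an open subset of $\V(F)^\circ$ whose intersection with $\V(F')$ lies in $\V(F')^\circ$, one has
$$
[\V(F')^\circ]^\red=\ctop(\pi_*Q\otimes\bt)\cap[\V(F)^\circ]^\red.
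$$

2) Let $F=F_1\oplus F_2$, with resolutions $E_i^0\to E_i^1$, and let $\phi$ factor through $F_1$. Then the push-forward of $[\V(F)^\circ]^\red$ to $\V(F_1)^\circ\times_\B E_2^0$ is $\ctop(E_2^1\otimes\bt)$ times the pullback of $[\V(F_1)^\circ]^\red$.
\end{lemma}
\begin{proof}
1) The resolution above is exact in $F$, and the differential for $Q$ is surjective. Taking kernels of the maps to $E^1(Q)$, we get resolutions of $R\pi_*F'$ and $R\pi_*F$ with the same $E^1$, and with $E'^0\subset E^0$ and $E^0/E'^0=\pi_*Q$. Now apply the virtual pullback defined by $\sigma$ and $K$ to the identity $[E'^0]=\ctop(\pi_*Q\otimes\bt)\cap[E^0]$.

2) Deform $\sigma=(\sigma_1,\sigma_2)$ to $(\sigma_1,c\sigma_2)$, $c\in\mathbb C$. The normal cone stays in $K_1\oplus(E^1_2\otimes\bt)$, because the relation in Lemma~\ref{cone} involves only $\sigma_1$. So the push-forward is independent of $c$, and for $c=0$ it is as stated.
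\end{proof}

Consider a family of roots with positive weights. Then $\mathrm{Sym}^rN$ maps to $\omega_\pi$, and $\V(N)^\circ=\{s\neq0\}$. The quotient $\PP(N)=\V(N)^\circ/T$ is projective over $S$, and $t$ becomes $\xi=c_1(\OO(1))$ on it. Writing $p$ for projections to the base, put
$$
P_d(N)=p_*\bigl(\xi^d\cap[\PP(N)]^\red\bigr)\in A^{\rho(N)+d}(S),\qquad d\geq0.
$$
For $r=2$ define
\begin{equation}\label{W}
W(N)=\begin{cases}\displaystyle(-1)^{h^0(N(\sum m_ip_i))}\prod_i\frac{(2m_i-1)!!}{2^{m_i}}\,\psi_i^{m_i}&\text{if all $m_i=w_i-\frac12$ are integers},\\[2mm]
0&\text{otherwise.}\end{cases}
\end{equation}

\begin{prop}\label{P}
For $d\geq1$ one has $rP_d(N)=\cc_{\rho+d}(N)$, where $\rho=\rho(N)$. If $r=2$, then also $2P_0(N)=\cc_\rho(N)-W(N)$.
\end{prop}
\begin{proof}
For a polynomial $f$ with coefficients in $A^*(S)$, the projective bundle formula on $\PP(E^0)$ reads
\begin{equation}\label{segre}
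\sum_{d\geq0}t^{-d-1}\,p_*\bigl(\xi^df(\xi)\bigr)=\Bigl[\frac{f(t)}{\ctop(E^0\otimes\bt)}\Bigr]_-,
\end{equation}
where $[\ ]_-$ keeps the negative powers of $t$. Since $E^1(1)/K=\OO(r)$, the class $r\xi\cap[\PP(N)]^\red$ pushes forward to $\ctop(E^1(1))$ on $\PP(E^0)$. The first claim now follows from~\eqref{segre}.

Let $r=2$. Enlarge $N$ to the root whose weights are all $\frac12$ or $0$. The number of points of weight $0$ is even. After a finite \'etale cover we can glue them in pairs, identifying the fibres of the root so that the residues of squares are opposite. This gives a sheaf $\tilde N\supset N$ on the glued curve, with $\rho(\tilde N)=0$ and a pairing into the dualizing sheaf. The first claim holds for $\tilde N$, with the same proof.

The class $P_0(\tilde N)$ has degree zero, so it can be computed on a fibre. If $h^0(\tilde N)=l$, the fibre is $\PP^{l-1}$ and the excess bundle is the kernel of a surjection $\OO(1)^{l}\to\OO(2)$. Hence
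$$
P_0(\tilde N)=\int_{\PP^{l-1}}\frac{(1+\xi)^l}{1+2\xi}=\frac{1-(-1)^l}2,\qquad 2\sum_{d\geq0}P_d(\tilde N)\,t^{-d}=\cc(\tilde N;t)-(-1)^l.
$$
Put $f(t)=\ctop(\pi_*(\tilde N/N)\otimes\bt)$. Then $\cc(N;t)=f(t)\,\cc(\tilde N;t)$, and $[\PP(N)]^\red=f(\xi)\cap[\PP(\tilde N)]^\red$ by Lemma~\ref{rules}. Taking constant terms gives $2P_0(N)=\cc_\rho(N)-(-1)^lf(0)$. The Chern roots of $\pi_*(\tilde N/N)$ are the classes $(w_i-j)\psi_i$ with $1\leq j<w_i$, together with a zero for each glued pair. So $(-1)^lf(0)=W(N)$.
\end{proof}

\section{Limits of sections on degenerating curves.}\label{degen}

Fix a family of roots with positive weights. Over the boundary a section may vanish on whole components, which can make $\PP(N)$ too large there. We remedy this by rescaling sections separately on each component.

{\bf The stack of twists.} Let $G$ be the dual graph of a fibre. Consider the real vector space with coordinates $\ell_e$ for the edges and $h_v$ for the vertices, and the lattice on which all $\ell_e/n_e$ and $h_v$ are integers. Choose an ordering $v_1,v_2,\dots$ of the vertices. For each edge $e$, oriented from $v$ to $v'$, choose a number $a_e$ representing the type of the branch at $v$. These choices define a cone
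\begin{equation}\label{cones}
0\leq h_{v_1}\leq h_{v_2}\leq\dots,\qquad (a_e-1)\,\ell_e\leq h_v-h_{v'}\leq a_e\,\ell_e.
\end{equation}
Reversing $e$ replaces $a_e$ by $1-a_e$. These cones and their faces form a fan. Let $X_G$ be its toric variety, which is locally of finite type, and let $u_e,z_v$ be the monomials corresponding to $\ell_e/n_e$ and $h_v$. Over a small \'etale neighborhood $S'$ of our point put
$$
\B|_{S'}=\bigl[(S'\times_{\mathbb A^{E(G)}}X_G)/(\mathbb C^*)^{V(G)}\bigr],
$$
where the torus scales the $z_v$.

Where $u_e\neq0$, only cones with $\ell_e=0$ and $h_v=h_{v'}$ occur. There $z_v/z_{v'}$ is a unit, and normalizing it to $1$ gives the chart of the contracted graph. So the charts glue to a stack $\B=\B(N)$; it is the logarithmically \'etale $S$-stack attached to these fans by the correspondence between cone stacks and Artin fans~\cite{CCUW}. It is normal and Cohen--Macaulay. We describe a point of $\B$ in a chart centered at its image in $S$, and call the component $v$ {\it raised} if $z_v=0$. The locus without raised components is dense and isomorphic to $S$.

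On the complement of the nodes in $C\times_S\B$, let $\OO(h)$ be the line bundle generated by $z_v^{-1}$ along the component $v$. Let $F$ be the direct image of $N\otimes\OO(h)$ from this open set. In the chart~\eqref{cones} the monomials
$$
f_e=q_e^{a_e}\,z_{v'}/z_v,\qquad f_e'=q_e^{1-a_e}\,z_v/z_{v'}
$$
are regular, and $f_ef'_e=q_e$.

\begin{lemma}\label{local}
The sheaf $F$ is a flat family of torsion-free sheaves. Let $x$ be the coordinate on the branch of $e$ at $v$. Near $e$ the sheaf $F$ is generated by $\e_1=z_v^{-1}x^{a_e}\e$ and $\e_2=z_{v'}^{-1}y^{1-a_e}\e$, with the relations
$$
y\,\e_1=f_e\,\e_2,\qquad x\,\e_2=f'_e\,\e_1.
$$
\end{lemma}
\begin{proof}
These relations hold, and their matrix has determinant $xy-q_e$. So the module they define is flat over $\B$ with torsion-free fibres, and hence is Cohen--Macaulay. It agrees with $F$ where $x\neq0$ or $y\neq0$. The remaining locus has codimension two, so it agrees with $F$ everywhere.
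\end{proof}

The function $\max h_v$ is linear on each cone and defines a Cartier divisor on $\B$. The map $\mathrm{Sym}^rN\to\omega_\pi$ induces
$$
\phi:\mathrm{Sym}^rF\to\omega_\pi\otimes\OO(r\max h_v),
$$
first away from the nodes and then everywhere by normality. On a fibre, $\phi$ is generically non-zero on the components of maximal height and vanishes on the others.

A section $s$ of $F_b$ induces, up to a scalar, a meromorphic section $s_v$ of $N$ on each component. If $s_v\neq0$, define its order $o$ at a branch of a node by $s_v\sim x^{o}\e$. By Lemma~\ref{local}, the orders $o_e,o'_e$ at the two branches of $e$ satisfy
\begin{equation}\label{orders}
o_e\geq a_e-1,\qquad o_e+o'_e\geq0.
\end{equation}
Indeed, $o_e\geq a_e-1$ and $o_e'\geq-a_e$. The first bound improves by one if $f'_e=0$, the second if $f_e=0$, and $f_ef'_e=0$ at $b$.

{\bf Two spaces of sections.} Let $Y\subset\V(F)$ be the open substack where $s_v\neq0$ for every raised component $v$. The locus $s=0$ in $Y$ is a copy of $S$. Its complement lies in $\V(F)^\circ$.

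\begin{prop}\label{proper}
The map $Y\to S$ is representable and proper.
\end{prop}
\begin{proof}
The $v$-th factor of the torus scales $z_v$ and $s_v$, and one of these is non-zero. So the relative stabilizers are trivial. Properness is local on $S$. For an effective relative divisor $D$ in the smooth locus, define $Y_D$ in the same way as $Y$, using $F(D)$.

We first show that $Y_D$ is of finite type. Take a point of $Y_D$ and an interior vector $(\ell,h)$ of the cone of its orbit. For $c>0$ the section is non-zero on every component with $h_v\geq c$. Add the degrees of the differentials $s_v^r$ over these components and use~\eqref{orders}. We find that $\sum(a_e-1)$, taken over the edges leaving this subcurve, is bounded above uniformly. Each of these $a_e$ is positive. Hence all slopes of $h$ are bounded, and only finitely many cones occur.

The stack $Y$ is closed in $Y_D$. If $D$ is ample enough, then $R^1\pi_*F(D)=0$ near the image of $Y$, and $Y_D$ is open in a vector bundle there. So $Y$ lies in the closure of the open part of $Y_D$ where the curve is smooth and no component is raised. It suffices to check the valuative criterion for discrete valuation rings whose generic point maps to this open part.

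For such a ring all valuations $\ell_e$ of the $q_e$ are positive. A lift to $\B$ is therefore an arbitrary choice of integers $h_v\geq0$. By Lemma~\ref{local} the pullback of $F$ is Cohen--Macaulay, so the given generic section $s$ extends if and only if $h_v+\mathrm{ord}_v(s)\geq0$ for all $v$. The limit lies in $Y_D$ if and only if, in addition, equality holds whenever $h_v>0$. The unique solution is $h_v=\max(0,-\mathrm{ord}_v(s))$.
\end{proof}

Let $\B^\circ\subset\B$ be the open substack where some component is not raised. Define
$$
R(N)=\{(b,s)\ :\ b\in\B^\circ,\ s_v\neq0\text{ for all }v\}/T.
$$
Subtracting $\min h_v$ from all heights identifies $\B\smallsetminus\B^\circ$ with $\B^\circ\times B\mathbb C^*$. It also identifies the part of $Y$ over this closed substack with $R(N)$. So $R(N)$ is proper over $S$. We again write $\xi$ for the image of $t$ on $R(N)$, and put
$$
R_d(N)=p_*\bigl(\xi^d\cap[R(N)]^\red\bigr)\in A^{\rho(N)+d}(S).
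$$

\begin{prop}\label{R0}
Let $S$ be the moduli stack of roots on connected curves, and $\rho=\rho(N)$. Let $Z\subset S$ be the locus of smooth curves with $h^0(N)>0$.

1) The class $R_0(N)$ is the sum of the closures of the codimension $\rho$ components of $Z$, each with multiplicity one.

2) If $r=2$ and $\rho\geq1$, then $Z$ has no other components.
\end{prop}
\begin{proof}
We use two known facts. First, the locus in $\mathcal M_{g,n}$ where $\sum k_ip_i$ is a canonical divisor has dimension at most $2g-2+n$, and at most $2g-3+n$ if some $k_i<0$; see~\cite{FP}. Second, for $k_i\geq0$ the stack of smooth pointed curves with an effective divisor $D$ such that $rD+\sum k_ip_i$ is canonical is smooth of dimension $2g-2+n+\deg D$; see~\cite[Theorem~1.1(a)]{Pol}.

1) Over smooth curves $R(N)=\PP(N)$. This is a $\mu_r$-gerbe over the stack in the second fact, with $k_i=rw_i-1$. So it is smooth of dimension $\dim S-\rho$, and its reduced class is its fundamental class. The fibres over $Z$ are projective spaces. Hence the components with generic $h^0(N)=1$ map birationally onto the distinct components of $Z$ of codimension $\rho$, and the others are contracted.

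It remains to show that the nodal curves in the image of $R(N)$ have codimension greater than $\rho$. Let $d_v$ be the number of zeros of $s_v$ outside the special points. Put $\epsilon_v=1$ if the differential $s_v^r$ has a pole, and $\epsilon_v=0$ otherwise. By the first fact, the normalized pointed component $v$ lies in a locus of codimension at least $g_v-1-d_v+\epsilon_v$. Counting degrees gives $\sum d_v\leq g-1-\rho-\sum(o_e+o'_e)$. The total codimension is therefore at least
$$
|E(G)|+\sum_v(g_v-1-d_v+\epsilon_v)\geq\rho+\sum_e(o_e+o'_e)+\sum_v\epsilon_v.
$$
All summands on the right are non-negative by~\eqref{orders}. If there are no poles, then all orders are positive. In either case the bound exceeds $\rho$.

2) Let $Z'$ be the image of a component of $\PP(N)$ over smooth curves, let $x\in Z'$ be general, and let $l=h^0(N_x)$. The normal bundle of $\PP(N)$ in $\PP(E^0)$ is $K$. So along the fibre $\PP^{l-1}$ the differential of $\sigma$ maps $T_xS\otimes\OO$ onto
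$$
\bar K=\ker\bigl(H^1(N_x)\otimes\OO(1)\to\OO(2)\bigr),
$$
and the kernel of this map is the image of $dp$. By generic smoothness that image is $T_xZ'$ along the whole fibre. Thus $\bar K$ is trivial. But $c_1(\bar K)=(l+\rho-2)\xi$, which is non-zero if $l\geq2$. Hence $l=1$.
\end{proof}

\section{The class of $\Z(m)$.}\label{formula}

\subsection{Fixed points.}

We keep the setting of Section~\ref{degen}. A {\it cut} is a level structure $C=C'\cup C''$ of depth one, or the trivial structure with $C'=C$ and $C''=\varnothing$. Denote the two roots by $N',N''$, and orient the nodes of $I=I(\Gamma)$ from $C'$ to $C''$. The weights of $N'$ are positive, so Section~\ref{degen} applies to it; denote its twisted sheaf by $F'$.

Let $\F_\Gamma\subset\B$ be the reduced locally closed substack where the raised components form $C'$, and where $a_e=w_e$ and $f_e=f'_e=0$ for all $e\in I$. Let $\mathcal T$ be the line bundle on $\F_\Gamma$ defined by the minimal height on $C'$.

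\begin{lemma}\label{fixed}
1) One has $\F_\Gamma\simeq\B^\circ(N')\times B\mathbb C^*$, the second projection being given by $\mathcal T$. Over $\F_\Gamma$
$$
F=(F'\otimes\mathcal T)\oplus N''\bigl(-\textstyle\sum_{e\in I}e\bigr),
$$
and $\phi$ is induced by the corresponding map for $F'$.

2) The fixed locus of $T$ on $Y$ consists of $S$ and, for each cut, the locus $s|_{C''}=0$ over $\F_\Gamma$. This locus is isomorphic to $R(N')$, and the equivariant class of $\mathcal T$ on it is $\xi-t$.
\end{lemma}
\begin{proof}
1) Work in the open set where $C''$ is not raised. There $\F_\Gamma$ is the orbit closure of the cone
\begin{equation}\label{sigma}
h|_{C'}=\tau\geq0,\quad h|_{C''}=0,\quad \ell_e=0\ \ (e\notin I),\quad (w_e-1)\ell_e\leq\tau\leq w_e\ell_e\ \ (e\in I).
\end{equation}
Its span has the integral coordinates $\tau$ and $\ell_e/n_e$, $e\in I$. The quotient fan is the product of the fan of $C'$, taken modulo constant heights, and the orthant of the nodes of $C''$. The diagonal of $(\mathbb C^*)^{V(C')}$ acts trivially on the orbit closure and with weight one on $\mathcal T$. This gives the isomorphism.

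Away from the nodes the formula for $F$ is the definition of $F$. At the nodes it follows by comparing the generators in Lemma~\ref{local}. In particular, at $e\in I$ the relations become $y\e_1=x\e_2=0$, so $F$ splits into summands of weights $w_e$ and $1-w_e$. The claim about $\phi$ can be checked away from the nodes, where it is clear.

2) Let $(b,s)$ be fixed, with $s\neq0$. For each $c\in T$, some $(c_v)\in(\mathbb C^*)^{V(G)}$ fixes $b$ and multiplies $s$ by $c$. If $v$ is not raised, then $c_v=1$, so $s_v=0$. If $v$ is raised, then $c_v=c$. For a node joining components of the two kinds, $(c_v)$ multiplies $f_e$ and $f'_e$ by $c^{\mp1}$, so both vanish. Thus $b\in\F_\Gamma$ for a unique cut.

Conversely, by 1) the locus $s|_{C''}=0$ over $\F_\Gamma$ is $R(N')$, and the action of $T$ on it is absorbed by the automorphisms of $\mathcal T$. We have $\OO(1)=\mathcal T\otimes\bt$ there.
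\end{proof}

\subsection{Localization.}

By the localization theorem~\cite{Kre}, after inverting $t$ every equivariant class on a Deligne--Mumford stack is the push-forward of a unique class on the fixed locus. We call the latter its {\it localization}. By uniqueness, localization commutes with Chern classes, open restriction and proper push-forward. On a vector bundle $E$ scaled by $T$ over a fixed base, it is division by $\ctop(E\otimes\bt)$.

\begin{prop}\label{rec}
For every family of roots with positive weights and every $d\geq0$,
\begin{equation}\label{recursion}
R_d(N)=P_d(N)-\sum_{\Gamma\text{ of depth }1}w(\Gamma)\,\Bigl\langle\,\sum_{d'\geq0}R_{d'}(N')\;\cc_{\rho(N'')-d'+d}(N'')\Bigr\rangle_\Gamma.
\end{equation}
\end{prop}
\noindent The sum is finite, since $\rho(N'')$ tends to $-\infty$ as the weights $w_e$ grow.
\begin{proof}
Extend $[Y\smallsetminus S]^\red$ in any way to an equivariant class $\gamma$ on $Y$. By Proposition~\ref{proper}, $p_*\gamma$ is a polynomial in $t$. So the negative powers of $t$ cancel in the sum of the contributions of the fixed loci.

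{\it Step 1: the locus $S$.} It has the neighborhood $\V(N)\subset E^0$. The push-forward to $E^0$ of the restriction of $\gamma$ is a polynomial $f(t)$, and $f(\xi)$ is the class of $[\PP(N)]^\red$ in $\PP(E^0)$. By~\eqref{segre}, the negative part of the contribution of $S$ is $\sum_dP_d(N)\,t^{-d-1}$.

{\it Step 2: passing to divisors.} Call the degree of $\omega_C(\sum p_i)$ on a subcurve its {\it size}. Every component has positive size. Fix $\nu\geq0$ smaller than the size of $C$. Let $\tau_\nu$ be the least number such that the components with $h_v\leq\tau_\nu$ have total size greater than $\nu$. This function is linear on each cone and compatible with contractions, so it defines a Cartier divisor on $\B$.

By Lemma~\ref{fixed}, $T$ acts non-trivially on $\OO(\tau_\nu)$ at a fixed point exactly when $C''$ has size at most $\nu$. So the size of $C''$ is locally constant on the fixed locus. We compute the contribution of the fixed points where it equals $\nu$. To do so we restrict to the open subset of $\B$ where the non-raised part has size at least $\nu$. On these fixed points $\OO(\tau_\nu)=\mathcal T$.

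Every vector of a cone~\eqref{cones} is a sum of vectors of the same cone on which $h$ takes at most one non-zero value: split $h$ into steps and divide each $\ell_e$ proportionally. Such a vector with $h\neq0$ spans a ray exactly when $\ell_e=0$ for the edges along which $h$ is constant, and all other slopes are endpoints of their intervals. So these rays correspond to cuts $\Gamma$, with slopes $w_e$.

Let $\D_\Gamma\subset\B\times_SS_\Gamma$ be given locally by the divisor of the ray of $\Gamma$ in our open set. The divisor of $\tau_\nu$ is the push-forward of $\sum\mu_\Gamma[\D_\Gamma]$. Here $\Gamma$ runs over the cuts with $C''$ of size $\nu$, and $\mu_\Gamma$ is the value of $\tau_\nu$ on the primitive vector of the ray. So we must localize the reduced class over $\mu_\Gamma[\D_\Gamma]$ and divide by $\xi-t$. We may assume that the nodes of $I$ are numbered.

{\it Step 3: passing to the strata $\F$.} For $J\subset I$ let $\Gamma+J$ be the cut obtained by adding $1$ to $w_e$ for $e\in J$. The stack $\D_\Gamma$ is covered by the open sets $\D_{\Gamma,J}$ on which $a_e=w_e+1$ for $e\in J$ and $a_e=w_e$ for $e\in I\smallsetminus J$. Put
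$$
g_e=q_e^{w_e}\,z_{v'}/z_v.
$$
On $\D_{\Gamma,J}$ we have $(f_e,f'_e)=(0,g_e^{-1})$ for $e\in J$ and $(f_e,f'_e)=(g_e,0)$ for $e\notin J$. So the common zero set of these $|I|$ sections $g_e^{\mp1}$ is $\F_{\Gamma+J}$, and it has codimension $|I|$.

The intersection multiplicity can be computed on the toric variety of the cone~\eqref{sigma} for $\Gamma+J$. Its product with $\mu_\Gamma$ is the index of the lattice spanned by $\tau$ and the $w_e\ell_e-\tau$ in the lattice spanned by $\tau$ and the $\ell_e/n_e$. This index is $\prod n_ew_e$. If $L_e$ denotes the line bundle of which $g_e$ is a rational section, we obtain
\begin{equation}\label{mult}
(-1)^{|J|}\prod_{e\in I}c_1(L_e)\cap\mu_\Gamma[\D_{\Gamma,J}]=\prod_{e\in I}n_ew_e\cdot[\F_{\Gamma+J}].
\end{equation}

{\it Step 4: summing over $J$.} The fixed locus over $\D_{\Gamma,J}$ is $R(N'(-\sum_{e\in J}e))$, a closed substack of $R(N')$. Let $\psi_e',\psi_e''$ be the cotangent classes at $e$ on $C'$ and $C''$. On $R(N')$ put
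$$
\varphi'_e=c_1\bigl(F'|_e\otimes\OO(1)\bigr),\qquad \varphi''_e=t-w_e\psi''_e.
$$
The line bundles of $q_e$, $z_{v'}$ and $z_v$ have classes $-\psi'_e-\psi''_e$, $0$ and $\varphi'_e-w_e\psi'_e-t$. So on the fixed locus
$$
c_1(L_e)=\varphi''_e-\varphi'_e,
$$
which is invertible.

Over $\F_{\Gamma+J}$ the second summand of $F$ is $N''(-\sum_{e\notin J}e)$. By Lemma~\ref{rules}, 2) and~\eqref{shift}, the localization of the reduced class over $\F_{\Gamma+J}$ is $\cc(N'';t)\prod_{e\notin J}\varphi''_e$ times the reduced class of the fixed locus. By Lemma~\ref{rules}, 1), the latter pushes forward to $\prod_{e\in J}\varphi'_e\cap[R(N')]^\red$. Together with~\eqref{mult}, this shows that $(\Gamma,J)$ contributes the push-forward of
$$
\prod_{e\in I}n_ew_e\cdot\frac{\cc(N'';t)}{\xi-t}\ \prod_{e\in J}\frac{\varphi'_e}{\varphi'_e-\varphi''_e}\ \prod_{e\notin J}\frac{\varphi''_e}{\varphi''_e-\varphi'_e}\ \cap[R(N')]^\red.
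$$
The two fractions attached to a node add up to $1$, so they disappear in the sum over $J$. Adding all contributions, we get
$$
\sum_{d\geq0}P_d(N)\,t^{-d-1}=\Bigl[\,\sum_{\text{cuts }\Gamma}w(\Gamma)\Bigl\langle\cc(N'';t)\sum_{d'\geq0}R_{d'}(N')\,t^{-d'-1}\Bigr\rangle_\Gamma\Bigr]_-.
$$
Take the coefficient of $t^{-d-1}$. The trivial cut gives $R_d(N)$, and~\eqref{recursion} follows.
\end{proof}

\subsection{The formula.}

Let $r=2$, $S=\cS_{g,n}$ and $N=\eta(-\sum m_ip_i)$. In a level structure, $w_e\in\{\frac12,\frac32,\dots\}$ at exceptional nodes and $w_e\in\{1,2,\dots\}$ at the others. Write $\rho_j=\rho(N_j)$.

\begin{thma}
Let $2g-2+n>0$, and let $m_1,\dots,m_n$ be non-negative integers with $|m|\geq1$. Then $\Z(m)$ is empty or has pure codimension $|m|$, and in $A^{|m|}(\cS_{g,n})$ one has
\begin{equation}\label{main}
2\,[\Z(m)]=\sum_\Gamma(-1)^k\,w(\Gamma)\sum_{d_1,\dots,d_k\geq0}\Bigl\langle\bigl(\cc_{\rho_0+d_1}(N_0)-\delta_{d_1,0}\,W(N_0)\bigr)\prod_{j=1}^k\cc_{\rho_j-d_j+d_{j+1}}(N_j)\Bigr\rangle_\Gamma.
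\end{equation}
Here $\Gamma$ runs over the level structures of all depths $k\geq0$, we put $d_{k+1}=0$, and the classes $W$ and $\cc_i$ are given by~\eqref{W} and~\eqref{chiodo}.
\end{thma}
\begin{proof}
By Proposition~\ref{R0}, $\Z(m)$ has pure codimension $|m|$ and $[\Z(m)]=R_0(N)$. Apply~\eqref{recursion} to $N$, then to $N'$, and so on. The process stops because the size of $C'$ decreases. A sequence of $k$ non-trivial cuts is the same as a level structure of depth $k$, and the factors $w_e$ and $n_e$ multiply. Hence, for any $r$,
\begin{equation}\label{solved}
R_0(N)=\sum_\Gamma(-1)^k\,w(\Gamma)\sum_{d_1,\dots,d_k\geq0}\Bigl\langle P_{d_1}(N_0)\prod_{j=1}^k\cc_{\rho_j-d_j+d_{j+1}}(N_j)\Bigr\rangle_\Gamma.
\end{equation}
It remains to substitute Proposition~\ref{P}.
\end{proof}

\begin{rem}
A non-zero term of~\eqref{main} has at most $|m|$ nodes in $I(\Gamma)$. Adding the indices of the Chern classes on the levels $j,\dots,k$ shows that it also satisfies, for each $j\geq1$,
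\begin{equation}\label{bound}
\sum_{e}\bigl(w_e+\tfrac12\bigr)\leq\sum_{p_i\in C_j\cup\dots\cup C_k}m_i,
\end{equation}
where $e$ runs over the nodes joining $C_j\cup\dots\cup C_k$ to the rest of the curve. These bounds do not depend on the genus.
\end{rem}

Let $\mu$ be a partition of $g-1$ whose parts greater than one are $m_1,\dots,m_n$, with $n\geq1$. Consider the closure in $\cS_g$ of the locus of smooth spin curves such that $|\eta|$ contains a divisor with multiplicities $\mu$. Let $\Z_g(\mu)$ be the sum of its components of the expected codimension $|m|-n$, each counted with the number of such divisors at its general point.

\begin{cor}\label{unpointed}
The class $|\mathrm{Aut}(m)|\cdot[\Z_g(\mu)]$ is the push-forward of $[\Z(m)]$ to $\cS_g$, where $\mathrm{Aut}(m)$ is the group of permutations preserving $m$.
\end{cor}
\begin{proof}
By the proof of Proposition~\ref{R0}, at a general point of each component of $\Z(m)$ the section is unique up to a scalar. Its divisor has multiplicities $\mu$, since the strata with fewer distinct zeros have smaller dimension. Such a divisor can be marked in $|\mathrm{Aut}(m)|$ ways.
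\end{proof}

\begin{rem}
On an odd non-hyperelliptic component one has $h^0(\eta)=1$ generically~\cite{Bul,KZ}, so its multiplicity in $\Z_g(\mu)$ is one. Hyperelliptic components exist only if $\mu$ has one part or two equal parts~\cite{KZ}. Formula~\eqref{main} does not separate them from the other components of the same parity.
\end{rem}

{\bf The case of a simple zero.} Let $n=1$. By~\eqref{chiodo}, $\vartheta:=\cc_1(\eta)=\frac12\lambda-\frac18\alpha_0$ and $\cc_2(\eta)=\frac12\vartheta^2$. Let $\eps\in\{0,1\}$ be the parity. We denote boundary strata by diagrams of connected subcurves $A,B,P$, where $P$ carries the marked point and each line is an exceptional node. By~\eqref{bound}, $P$ lies on the last level. For $m=1$ the theorem gives
$$
[\Z(1)]=\tfrac12\vartheta+\tfrac12\eps\psi-\tfrac12\langle\eps_A\rangle_{A-P}.
$$
For $\eps=0$ this is the pullback of~\eqref{Fnull}. For $\eps=1$ it is the class of the universal odd theta characteristic, which was computed in~\cite{FV2}.

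{\bf The case of a double zero.} Let $\psi_A,\psi_P$ be the cotangent classes at the node of $A-P$. For $m=2$ the theorem gives
\begin{align*}
[\Z(2)]={}&\tfrac14\vartheta^2+\vartheta\psi+\tfrac34\eps\psi^2-\bigl\langle\vartheta_A+\eps_A(\tfrac12\vartheta_P+\psi+\tfrac34\psi_A+\tfrac14\psi_P)\bigr\rangle_{A-P}\\
&-\tfrac14\langle\eps_A\rangle_{A=P}+\tfrac12\langle\eps_A\eps_B\rangle_{A-P-B}+\langle\eps_A\rangle_{A-B-P}.
\end{align*}
The first bracket collects the weights $\frac12$ and $\frac32$. We list the other level structures by separating levels with bars. On $A-P-B$, where $A$ and $B$ are unordered, $AB|P$ gives $-\frac14(\eps_A+\eps_B-2\eps_A\eps_B)$, while $A|B|P$ and $B|A|P$ give $\frac14\eps_A$ and $\frac14\eps_B$. On $A-B-P$, the structure $A|B|P$ gives $(\frac14+\frac34)\eps_A$, while $B|AP$ and $B|A|P$ cancel.

Now put $\eps=1$ and forget the marked point. The first three terms give
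$$
(2g-2)\vartheta+\tfrac34\Bigl(12\lambda-\alpha_0-2\beta_0-\sum_{j\geq1}(\alpha_j+\beta_j)\Bigr).
$$
The first bracket gives $-(2i-1+\frac14)$ times the boundary class whose even side has genus $i$. The other brackets contribute only when $P$ is rational. Then $A=P$ gives $-\frac14\cdot2\beta_0$, on $A-P-B$ we have $\eps_A\eps_B=0$, and $A-B-P$ is unstable. The sum is the right-hand side of~\eqref{FV}.

\section{A formula for Witten's class.}\label{witten}

Let $r\geq2$ be arbitrary, and consider a family of roots with positive weights. The cosection $E^1\to\OO$ on $\V(N)$ degenerates exactly along the zero section $S$. So the construction of Kiem and Li~\cite{KL} localizes the virtual class of $\V(N)$ to a class $W(N)\in A^{\rho}(S)$, where $\rho=\rho(N)$. For $0<w_i<1$ this is Witten's top Chern class, up to the sign $(-1)^\rho$; see~\cite{CLL}. The next lemma and Proposition~\ref{P} show that for $r=2$ it agrees with~\eqref{W}.

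Over smooth curves the difference $\cc_\rho(N)-W(N)$ is supported on the locus $Z$ where $h^0(N)>0$. In the introduction of~\cite{Pol}, Polishchuk suggested that there should be a formula for this difference on the compactified moduli space.

\begin{lemma}\label{KL}
One has $rP_0(N)=\cc_\rho(N)-W(N)$.
\end{lemma}
\begin{proof}
Split the normal cone of $\V(N)$ in $E^0$ as $\mathbf C_0+\mathbf C_1$, where $\mathbf C_0$ consists of the components lying over $S$. Let $\gamma_0(t)\in A^*(S)[t]$ be the equivariant intersection of $\mathbf C_0$ with the zero section of $E^1\otimes\bt$.

Let $\tilde\V$ be the total space of $\OO(-1)$ over $\PP(N)$. Its zero section $\PP(N)$ has class $t-\xi$. On $\tilde\V$ the cosection is a surjection onto $\bt^r\otimes\OO(-(r-1)\PP(N))$, a line bundle of class $t+(r-1)\xi$. The kernel contains the strict transform of $\mathbf C_1$. Intersecting this transform with the zero section of the kernel gives a class $\gamma_1(t)\in A^T_*(\tilde\V)=A_*(\PP(N))[t]$. Restriction to the complement of $\PP(N)$ shows that $\gamma_1(\xi)=[\PP(N)]^\red$. So we can write
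$$
\gamma_1(t)=[\PP(N)]^\red+(t-\xi)\,\gamma_2(t)
$$
with a polynomial $\gamma_2$. By the definition of the Kiem--Li class,
$$
W(N)=\gamma_0(0)-(r-1)\,p_*\gamma_1(0)=\gamma_0(0)-(r-1)P_0(N)+(r-1)\,p_*\bigl(\xi\gamma_2(0)\bigr).
$$
On the other hand, localizing the ordinary virtual class of $\V(N)$ gives
$$
\cc(N;t)=\gamma_0(t)+p_*\Bigl(\frac{t+(r-1)\xi}{t-\xi}\,\gamma_1(t)\Bigr).
$$
Its constant term is $\cc_\rho(N)=\gamma_0(0)+P_0(N)+(r-1)\,p_*(\xi\gamma_2(0))$. Subtracting the two expressions proves the lemma.
\end{proof}

\begin{thma}
Let $S$ be the compactified moduli stack of $r$-th roots with positive weights on connected curves. Let $\Z$ be the sum of the closures of the codimension $\rho$ components of $Z$. Then
$$
\cc_\rho(N)-W(N)=r[\Z]-\sum_{\Gamma}(-1)^kw(\Gamma)\!\sum_{d_1,\dots,d_k\geq0}\!\Bigl\langle\bigl(\cc_{\rho_0+d_1}(N_0)-\delta_{d_1,0}W(N_0)\bigr)\prod_{j=1}^k\cc_{\rho_j-d_j+d_{j+1}}(N_j)\Bigr\rangle_\Gamma,
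$$
where $\Gamma$ runs over the level structures of depth $k\geq1$ and $d_{k+1}=0$.
\end{thma}
\begin{proof}
By Proposition~\ref{R0} we have $[\Z]=R_0(N)$. Multiply~\eqref{solved} by $r$, and substitute Proposition~\ref{P} and Lemma~\ref{KL}. The term of depth zero is $\cc_\rho(N)-W(N)$.
\end{proof}

\end{document}
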